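# The potential is a test function: a short proof of the neural field limit for spatial Hawkes processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevallier, Duarte, Löcherbach and Ost proved that the empirical measure of a spatially extended nonlinear Hawkes network converges, with a rate, to a limit governed by the neural field equation. We give a short, self-contained proof of their two main theorems. The error in the membrane potential is the error of the empirical measure on a single test function. For a suitable class of test functions, the distance to the limit therefore satisfies a closed Gronwall inequality. The resulting bound holds for every configuration of neurons, needs only a first moment, and involves $W_1$ instead of $W_2$.

## 1. Setting and results

### The model

Fix $T>0$, $\alpha\ge0$, a norm $|\cdot|$ on $\mathbb R^d$, and a probability measure $\rho$ on $\mathbb R^d$ with a finite first moment. Throughout we assume, as in [1]:

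- $f:\mathbb R\to\mathbb R_+$ is $L$-Lipschitz, with $L>0$.
- $u_0:\mathbb R^d\to\mathbb R$ is bounded and Lipschitz.
- $w:\mathbb R^d\times\mathbb R^d\to\mathbb R$ is $L_w$-Lipschitz in each variable, and $w(y_0,\cdot)$ and $w(\cdot,x_0)$ are bounded for some $x_0,y_0$.

Let $\Pi_1,\Pi_2,\dots$ be independent Poisson random measures on $\mathbb R_+^2$ with Lebesgue intensity. For a predictable rate $r\ge0$, define the counting process
$$\Pi_i[r](t)=\Pi_i\{(s,z):0<s\le t,\ z\le r(s)\}.$$
For a counting path $\eta$, put $I_t(\eta)=\int_{(0,t)}e^{-\alpha(t-s)}\,d\eta(s)$. The network with positions $x_1,\dots,x_N$ is
$$Z_i=\Pi_i\big[f(U(\cdot,x_i))\big],\qquad U(t,x)=e^{-\alpha t}u_0(x)+\frac1N\sum_{j=1}^N w(x_j,x)\,I_t(Z_j).\tag{1}$$
It is constructed spike by spike. For fixed positions, its total rate is at most a constant times $1+\sum_jZ_j(t-)$. By comparison with a linear birth process, it does not explode and $EZ_i(T)<\infty$.

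The neural field equation, in integrated form, is
$$u(t,x)=e^{-\alpha t}u_0(x)+\int w(y,x)\int_0^te^{-\alpha(t-s)}f(u(s,y))\,ds\,\rho(dy).\tag{2}$$
It has a unique bounded continuous solution on $[0,T]\times\mathbb R^d$ (Section 2). Put $\lambda=f(u)$, and let $Y_i^x=\Pi_i[\lambda(\cdot,x)]$, a Poisson process with rate $\lambda(\cdot,x)$. Define
$$\mu_N=\frac1N\sum_i\delta_{x_i},\qquad P^N=\frac1N\sum_i\delta_{(Z_i,x_i)},\qquad P(d\eta,dx)=\mathrm{Law}(Y_1^x)(d\eta)\,\rho(dx).$$

Write $\langle g,\nu\rangle=\int g\,d\nu$. The quantity to be estimated is
$$d_{KR}=d_{KR}(P^N,P)=\sup_g E\,\big|\langle g,P^N-P\rangle\big|.$$
Here $g$ ranges over the $1$-Lipschitz functions on $\mathbb D([0,T],\mathbb N)\times\mathbb R^d$ for the metric $d_S(\eta,\xi)+|y-z|$. The Skorokhod metric $d_S$ satisfies $d_S(\eta,\xi)\le\sup_t|\eta(t)-\xi(t)|$. The expectation $E$ is over the $\Pi_i$, with the positions held fixed.

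We abbreviate the Wasserstein distances $W_p(\mu_N,\rho)$ to $W_p$, and put $q=\max(2,d)$. Recall that $W_1\le W_2$. By Kantorovich–Rubinstein duality, $W_1=\sup\langle\varphi,\mu_N-\rho\rangle$ over $1$-Lipschitz $\varphi$.

### The known result

**Theorem A** ([1, Theorems 1 and 2]). *Assume $\int e^{\beta|x|}\rho(dx)<\infty$ for some $\beta>0$. Consider the inequality*
$$d_{KR}\le C\,(N^{-1/2}+W_2),\tag{3}$$
*where $C$ is deterministic and independent of $N$.*

*(S1) Let the positions be an i.i.d. sequence with law $\rho$, independent of the $\Pi_i$. Then (3) holds for $N\ge N_0$, where $N_0$ is almost surely finite and depends only on the positions. If $w$ is bounded, one can take $N_0=1$. For each $d'>d$, almost surely $d_{KR}\le CN^{-1/(4+d')}$ for large $N$.*

*(S2) Let deterministic positions be given for each $N$, with $W_2=O(N^{-1/d'})$ for every $d'>q$. Then (3) holds for all $N$. For each $d'>q$, we have $d_{KR}\le CN^{-1/d'}$ for large $N$.*

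In [1] the hypothesis of (S2) is written for every $d'>d$, which implies the one above.

The proof in [1] adapts the coupling of Delattre, Fournier and Hoffmann [6], which follows Sznitman's method [12]. It estimates the synaptic input and the empirical measure separately, each with its own variance computation and its own transport estimate. Its constants involve $\max_j\|w(x_j,\cdot)\|_{L^2(\mu_N)}$, which is controlled by a truncation lemma and a further argument in each scenario. The rate in (S1) comes from the concentration theorem of Bolley, Guillin and Villani [3].

Later, Chevallier and Ost [5] gave a short mean-square estimate for the potentials. It concerns a regular grid and bounded differentiable $w$, and uses a moment bound from [1]. Agathe-Nerine [2] extended the coupling to inhomogeneous random graphs, proving quenched convergence without a rate. I know of no later simplification of the proof of the full Theorem A.

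### What is new

We derive Theorem A from one estimate, valid for arbitrary positions.

**Theorem 1.** *There are constants $C_0,c\ge0$ such that, for every $N$ and all $x_1,\dots,x_N$,*
$$W_1\ \le\ d_{KR}\ \le\ C_0\,e^{cW_1}\,(N^{-1/2}+W_1).$$
*They depend only on $T,f,w,u_0$ and an upper bound for $\int|x|\,d\rho$. If $w$ is bounded, one can take $c=0$.*

The proof applies Gronwall's lemma to the distance itself, as Dobrushin [7] did for the Vlasov equation, and keeps the coupling of [6]. It has two new ingredients.

1. We use a class of test functions containing both the Lipschitz functions and the normalized synaptic inputs. No separate analysis of the inputs is then needed.
2. We normalize the input by a Lipschitz weight at the *receiving* neuron. The Gronwall constant becomes the $\mu_N$-average of this one weight. This removes the maximum over neurons, the truncation, and all spatial moments beyond the first.

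For (S1) we also need the size of $W_1$. Bounds of the following kind are classical [8, 9]. We include an elementary proof, which replaces the appeal to [3].

**Lemma 2.** *For i.i.d. positions whose law $\rho$ has an exponential moment, almost surely $W_1=O(N^{-1/q}\log^3N)$.*

Thus the rate in (S1) improves to $N^{-1/d'}$ for every $d'>q$, the same as in (S2). No result of [1] is used below.

## 2. The weight and the limit equation

We have $|w(y,x)|\le\|w(\cdot,x_0)\|_\infty+L_w|x-x_0|$, and likewise in the other variable. So for a sufficiently large $a>L_w$, the weight $b(x)=a(1+|x|)$ satisfies
$$|w(y,x)|\le\min\{b(x),b(y)\},\qquad b>L_w.\tag{4}$$
If $w$ is bounded, we instead take $b$ to be a constant satisfying (4).

Denote the right side of (2) by $\Phi u$. By (4) and dominated convergence, $\Phi$ maps $C_b([0,T]\times\mathbb R^d)$ into itself. Give this space the norm $\|u\|=\sup e^{-\kappa t}|u(t,x)|$, with $\kappa=2L\langle b,\rho\rangle$. Then
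$$|\Phi u-\Phi v|(t,x)\le L\langle b,\rho\rangle\,\|u-v\|\int_0^te^{\kappa s}ds\le\tfrac12e^{\kappa t}\|u-v\|.$$
Hence $\Phi$ has a unique fixed point $u$, and $\|u\|\le2\|\Phi0\|\le2\|u_0\|_\infty+2Tf(0)\langle b,\rho\rangle$.

In particular $\lambda=f(u)$ is bounded. By (2), $u(t,\cdot)$ is Lipschitz with constant $\mathrm{Lip}(u_0)+L_wT\|\lambda\|_\infty$. So there is a constant $\Lambda$, depending only on the data listed in Theorem 1, such that for all $y,z$,
$$\int_0^T\lambda(s,y)\,ds\le\Lambda,\qquad\int_0^T|\lambda(s,y)-\lambda(s,z)|\,ds\le\Lambda|y-z|.\tag{5}$$

This is the same limit as in [1]. There $b\in L^2(\rho)$, and solutions are required to satisfy $\int_0^T\lambda(s,\cdot)\,ds\in L^2(\rho)$. For such a solution $b(y)\lambda(s,y)$ is integrable by Cauchy–Schwarz, so $u$ is bounded and continuous by (2).

## 3. Proof of Theorem 1

The lower bound follows by taking $g$ to depend on the position only. We prove the upper bound.

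For counting paths $\eta,\xi$, let $\Delta_t(\eta,\xi)$ be the number of times in $(0,t]$ at which exactly one of them jumps. For two predictable rates $r,r'$, the quantity $\Delta_t(\Pi_i[r],\Pi_i[r'])$ counts the atoms of $\Pi_i$ between their graphs. The compensation formula gives
$$E\,\Delta_t(\Pi_i[r],\Pi_i[r'])=\int_0^tE|r(s)-r'(s)|\,ds.\tag{6}$$

Let $\mathcal G_t$ be the set of measurable functions $g$ such that, for all counting paths $\eta,\xi$ and all positions $y,z$,
$$|g(\eta,y)-g(\xi,z)|\le\Delta_t(\eta,\xi)+(1+\xi(T))\,|y-z|.\tag{7}$$
Define
$$D(t)=\sup_{g\in\mathcal G_t}E\,\big|\langle g,P^N-P\rangle\big|.$$
The function $D$ is nondecreasing. It is finite because (7) gives $|g(\eta,y)-g(0,0)|\le\eta(T)+|y|$. Since $d_S\le\Delta_T$, we have $d_{KR}\le D(T)$.

**Step 1: the potential is a test function.** Put $g_{t,x}(\eta,y)=w(y,x)I_t(\eta)$. Subtracting (2) from (1) gives
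$$U(t,x)-u(t,x)=\langle g_{t,x},P^N-P\rangle.$$
Since $|I_t(\eta)-I_t(\xi)|\le\Delta_t(\eta,\xi)$ and $0\le I_t(\xi)\le\xi(T)$,
$$|g_{t,x}(\eta,y)-g_{t,x}(\xi,z)|\le b(x)\,\Delta_t(\eta,\xi)+L_w\,\xi(T)\,|y-z|.$$
Thus $g_{t,x}/b(x)\in\mathcal G_t$, and therefore
$$E\,|U(t,x)-u(t,x)|\le b(x)\,D(t).\tag{8}$$

**Step 2: closing the inequality.** Take $g\in\mathcal G_t$. Write $Y_i=Y_i^{x_i}$ and $\bar g(x)=E\,g(Y_1^x,x)$. Then
$$\langle g,P^N-P\rangle=\frac1N\sum_i\big[g(Z_i,x_i)-g(Y_i,x_i)\big]+\frac1N\sum_i\big[g(Y_i,x_i)-\bar g(x_i)\big]+\langle\bar g,\mu_N-\rho\rangle.$$

In the first sum, by (7), (6) and (8), the $i$th term has expected absolute value at most
$$E\,\Delta_t(Z_i,Y_i)\le L\,b(x_i)\int_0^tD(s)\,ds.$$

In the second sum, the terms are independent and centred. Their variances are at most
$$E\,|g(Y_i,x_i)-g(0,x_i)|^2\le E\,Y_i(T)^2\le\Lambda+\Lambda^2.$$
So their average has expected absolute value at most $(1+2\Lambda)N^{-1/2}$.

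The last term has absolute value at most $(1+2\Lambda)W_1$, because (7), (6) and (5) give
$$|\bar g(y)-\bar g(z)|\le E\,\Delta_T(Y_1^y,Y_1^z)+(1+\Lambda)|y-z|\le(1+2\Lambda)|y-z|.$$

Adding the three bounds and taking the supremum over $g$ gives
$$D(t)\le(1+2\Lambda)(N^{-1/2}+W_1)+L\langle b,\mu_N\rangle\int_0^tD(s)\,ds.$$
By Gronwall's lemma,
$$D(T)\le(1+2\Lambda)\,e^{LT\langle b,\mu_N\rangle}\,(N^{-1/2}+W_1).\tag{9}$$
Finally, $\langle b,\mu_N\rangle\le\langle b,\rho\rangle+\mathrm{Lip}(b)\,W_1$. This proves the theorem with $C_0=(1+2\Lambda)e^{LT\langle b,\rho\rangle}$ and $c=LT\,\mathrm{Lip}(b)$. When $w$ is bounded, $b$ is constant and $c=0$. ∎

## 4. Proof of Lemma 2

We use the multiscale argument that goes back to Dudley [8]. By equivalence of norms we may work with the maximum norm, after changing $\beta$. For $N\ge2$, put $R=(3/\beta)\log N$ and $B=[-R,R)^d$. The Markov and Cauchy–Schwarz inequalities give
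$$\rho(B^c)=O(N^{-3}),\qquad\int_{B^c}(|x|+|x|^2)\,d\rho=O(N^{-3/2}).\tag{10}$$

Let $J$ be the integer with $2^J\le N^{1/q}<2^{J+1}$. For $0\le k\le J$, cut $B$ into $2^{kd}$ congruent half-open cubes, said to have level $k$. Let $\Sigma_k$ be the set of the $2^{2^{kd}}$ functions that vanish off $B$ and equal $+1$ or $-1$ on each such cube.

Hoeffding's inequality [10] says that an average of $N$ independent $[-1,1]$-valued variables exceeds its mean by more than $s>0$ with probability at most $e^{-Ns^2/2}$. Hence the property
$$\langle\sigma,\mu_N-\rho\rangle\le2^{kd/2}N^{-1/2}\log N\qquad\text{for all }1\le k\le J,\ \sigma\in\Sigma_k\tag{11}$$
fails with probability at most
$$\sum_{k=1}^J\exp\!\big(2^{kd}(\log2-\tfrac12\log^2N)\big)=O(N^{-2}).$$
By (10), the probability that $\mu_N(B)<1$ is also $O(N^{-2})$. By Borel–Cantelli, almost surely both (11) and $\mu_N(B)=1$ hold for all large $N$. Fix such an $N$.

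Let $p_k(x)$ be the centre of the level-$k$ cube containing $x$, and let $p_k=0$ off $B$. In particular $p_0\equiv0$. For a $1$-Lipschitz $\varphi$ with $\varphi(0)=0$, write
$$\varphi=(\varphi-\varphi\circ p_J)+\sum_{k=1}^J(\varphi\circ p_k-\varphi\circ p_{k-1}),$$
and integrate against $\mu_N-\rho$.

The first term is bounded in absolute value by $R2^{-J}$ on $B$ and by $|x|$ off $B$. It contributes at most $4RN^{-1/q}+O(N^{-3/2})$.

The $k$th summand vanishes off $B$, is constant on level-$k$ cubes, and is bounded in absolute value by $R2^{-k}$. So it is $R2^{-k}$ times a convex combination of elements of $\Sigma_k$. By (11) it contributes at most
$$R\,2^{k(d/2-1)}N^{-1/2}\log N\le R\,2^{J(q/2-1)}N^{-1/2}\log N\le R\,N^{-1/q}\log N.$$
These bounds are uniform in $\varphi$, and both $R$ and $J$ are $O(\log N)$. Summing proves the lemma. ∎

## 5. Proof of Theorem A

**(S1).** By Lemma 2, $W_1\to0$ almost surely. Let $N_0$ be the least integer such that $W_1\le1$ for all $N\ge N_0$. For these $N$, Theorem 1 and $W_1\le W_2$ give (3) with $C=C_0e^c$. If $w$ is bounded, then $c=0$ and (3) holds for every $N$. Moreover, almost surely,
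$$d_{KR}=O(N^{-1/q}\log^3N)=o(N^{-1/(4+d')}),$$
since $q<4+d'$.

**(S2).** Here $m=\sup_NW_1$ is finite, so Theorem 1 gives (3) for all $N$ with $C=C_0e^{cm}$. Given $d'>q$, choose $d''\in(q,d')$. Then
$$d_{KR}=O(N^{-1/2}+N^{-1/d''})=o(N^{-1/d'}).\qquad∎$$

## 6. Complements

The proof of Theorem A does not use the following remarks.

**Convergence of the potentials.** By (8),
$$E\int_0^T\!\!\int|U(t,x)-u(t,x)|\,\mu_N(dx)\,dt\le T\langle b,\mu_N\rangle D(T).$$
Together with (9), this gives [1, Corollary 2] with a rate.

**The exponential factor is necessary.** Take $d=N=1$, $\rho=\delta_0$, $\alpha=0$, $u_0=0$, $f(v)=1+|v|$, $w(y,x)=\min(|x|,|y|)$ and $x_1=r>0$. Then $W_1=W_2=r$ and $\lambda\equiv1$, while $Z_1$ has rate $1+rZ_1(t-)$. The test function $g(\eta,x)=\eta(T)$ gives
$$d_{KR}\ge(e^{rT}-1)/r-T.$$
So for unbounded $w$, a constant in (S2) that is valid for all $N$ must in general depend on the chosen configurations. Ours does so only through $m$.

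**Configurations satisfying (S2) exist.** This is shown in [1] by an iterative construction, refined in [4]. For completeness we give a short argument, using the classical device of sorting along a space-filling curve. There is a surjection $\gamma:[0,1]\to[-1,1]^d$ with $|\gamma(s)-\gamma(t)|\le h|s-t|^{1/d}$ for some constant $h$ [11].

Keep the notation of Section 4. Let $X$ have law $\rho$, and put $X'=X\mathbf 1_{\{X\in B\}}$. Let $G:[0,1]\to[0,1]$ be the quantile function of $\min\{s:R\gamma(s)=X'\}$, and set $x_i=R\gamma(G(i/N))$.

For $V$ uniform on $(0,1)$, the points $x_{\lceil NV\rceil}$ and $R\gamma(G(V))$ have laws $\mu_N$ and $\mathrm{Law}(X')$. Since $q\ge d$, the $q$th moment of their distance is at most
$$\frac{(hR)^q}{N}\sum_{i=1}^N\Big(G\big(\tfrac iN\big)-G\big(\tfrac{i-1}N\big)\Big)^{q/d}\le\frac{(hR)^q}N.$$
Since $q\ge2$, this bound and (10) give $W_2\le hRN^{-1/q}+O(N^{-3/4})=O(N^{-1/q}\log N)$.
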